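\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\mm}{\mathrm}
\newcommand{\ml}{\mathcal}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Lw}{\mathscr{L}}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\IT}{\overline{I_T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{A Short Proof of Global Solvability for Three-dimensional Inviscid MHD Fluids with Velocity Damping in Horizontally Periodic Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Jiang and Zhao [arXiv:2105.06080] showed that the incompressible, inviscid, non-resistive magnetohydrodynamic (MHD) equations with velocity damping have global, exponentially decaying solutions near a horizontal magnetic field in a three-dimensional periodic slab. Their proof combines a two-layer energy method with a separate local existence theory. We prove their theorem by one application of the contraction principle. In Lagrangian coordinates the pressure force loses no derivatives, as in the Ebin--Marsden theory of the Euler equations, and it is quadratic in the quantities that decay. The problem is therefore a semilinear damped wave equation along the field lines. Its solutions depend Lipschitz continuously on the data, uniformly in time, and all the stability estimates follow from this fact. The proof also gives more: existence, uniqueness and decay require only that the lower-order energy be small, and the higher-order energy may be large or infinite.
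\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

This paper concerns the global-in-time solvability of the initial-boundary value problem
\begin{equation}\label{euler}
\begin{cases}
\rho (v_t+v\cdot\nabla v+av)+\nabla\left(P+\lambda|M|^2/2\right)=\lambda M\cdot\nabla M,\\
M_t+v\cdot\nabla M=M\cdot\nabla v,\\
\dv v=\dv M=0,\\
(v,M)|_{t=0}=(v^0,M^0),\quad v_3|_{\partial\Omega}=0
\end{cases}
\end{equation}
in the slab $\Omega:=(\mathbb{R}/\mathbb{Z})^2\times(0,1)$. It describes an incompressible conducting fluid that has neither viscosity nor resistivity but is slowed by friction. Here $v$ is the velocity, $M$ the magnetic field and $P$ the pressure. The density $\rho$, the damping rate $a$ and the permeability $\lambda$ are positive constants. The periods and the height are set equal to one only to shorten the notation.

A constant background field is known to stabilize non-resistive flows. For viscous fluids we refer to \cite{LXZ,AZ,TW}, and for inviscid fluids in the whole space to \cite{BSS}.

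For inviscid fluids with damping, small global solutions in two dimensions were constructed by Wu--Wu--Xu \cite{WWX} in the plane and by Du--Yang--Zhou \cite{DYZ} in a strip. The three-dimensional problem \eqref{euler} was solved by Jiang--Jiang--Zhao \cite{JJZ}; see \cite{FGZ} for later work on related damped problems. The proof in \cite{JJZ}, which is the only one known to us, has two parts. The first closes two coupled layers of nonlinear energy estimates, in the spirit of Guo--Tice \cite{GT}. The second constructs local solutions through a parabolic regularization, two iterations and several compactness arguments. \emph{Our aim is to replace both parts by a single contraction on the whole time axis.}

Several of the ideas we use are known. Ebin--Marsden \cite{EM} discovered that the pressure force in the Euler equations is a smooth function of the Lagrangian state, with no loss of derivatives. The device of deducing extra regularity from invariance under relabelling of particles also goes back to their paper. The cancellation in Lemma \ref{lem:gain} was used by Constantin \cite{Con}, and on the torus that lemma is contained in Pooley--Robinson \cite[Lemma 3]{PR}. Closest to our formulation are two papers on local, low-regularity solutions of undamped ideal MHD in $\mathbb{R}^n$. Zhang \cite{Zhang} treats the Lagrangian equations as a one-dimensional semilinear wave system coupled to an elliptic equation. Giardi \cite{Gia} solves a wave--Hodge system by a fixed point argument and verifies the determinant constraint afterwards. Finally, exponential weights in a fixed point argument belong to the classical Lyapunov--Perron method; see \cite{CL} for a recent use in viscous MHD. What we add is a short construction of the pressure operator in the slab, and the observation that with damping one Lipschitz estimate contains the whole theorem of \cite{JJZ}.

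\subsection{Reformulation in Lagrangian coordinates}

We recall the setting of \cite{JJZ}. Let $\zeta_t=v(\zeta,t)$ and $\zeta|_{t=0}=\zeta^0$, where $\zeta^0$ is a volume-preserving diffeomorphism of $\overline\Omega$ that preserves each wall. Suppose that $M^0(\zeta^0)=\bar M_1\partial_1\zeta^0$ for a constant $\bar M_1\neq0$. The field is frozen into the fluid, so $M(\zeta,t)=\bar M_1\partial_1\zeta$ at all times. Put
\[
\eta:=\zeta-y,\quad u:=v(\zeta,t),\quad q:=\rho^{-1}\left(P+\lambda|M|^2/2\right)(\zeta,t),\quad m:=\lambda\bar M_1^2/\rho>0.
\]
With $(\nabla\eta)_{ij}:=\partial_j\eta_i$ and summation over repeated indices, let
\[
\ml{A}:=(I+\nabla\eta)^{-\mm{T}},\qquad \nabla_{\ml A}q:=\ml A\nabla q,\qquad \dv_{\ml A}w:=\ml A_{ij}\partial_jw_i .
\]
Then \eqref{euler} becomes
\begin{equation}\label{mhd}
\begin{cases}
\eta_t=u&\mbox{in }\Omega,\\
u_t+\nabla_{\ml A}q+au=m\partial_1^2\eta&\mbox{in }\Omega,\\
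\dv_{\ml A}u=0&\mbox{in }\Omega,\\
(u,\eta)|_{t=0}=(u^0,\eta^0)&\mbox{in }\Omega,\\
u_3=\eta_3=0&\mbox{on }\partial\Omega.
\end{cases}
\end{equation}
With $\ml A^0:=(I+\nabla\eta^0)^{-\mm T}$, the data are subject to the constraints
\begin{equation}\label{compat}
\det(I+\nabla\eta^0)=1,\qquad \dv_{\ml A^0}u^0=0 .
\end{equation}
The theorem of \cite{JJZ} is a statement about \eqref{mhd}, and from now on we work only with this problem.

\subsection{Main results}

We use the following notation.

(1) Basic notation: $\IT:=[0,T]$ for $T<\infty$, $\overline{I_\infty}:=\mathbb{R}_0^+:=[0,\infty)$, and $\int:=\int_\Omega$. We write $A\lesssim B$ if $A\leqslant cB$ with $c$ depending only on $a$ and $m$. Moreover,
\[
\Lw:=\partial_t^2+a\partial_t-m\partial_1^2,\qquad \bp\eta:=(\eta_t,\partial_1\eta).
\]

(2) Function spaces: $H^i:=W^{i,2}(\Omega)$ has the usual Hilbert norm $\|\cdot\|_i$, and $\|(f,g)\|_i^2:=\|f\|_i^2+\|g\|_i^2$. We set
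\begin{align*}
&H^i_{\mm s}:=\{w\in H^i~|~w_3|_{\partial\Omega}=0\},\qquad H^i_\sigma:=\{w\in H^i_{\mm s}~|~\dv w=0\},\\
&H^{l,i}_{\mm s}:=\{w\in H^i_{\mm s}~|~\partial_1^kw\in H^i\mbox{ for }k\leqslant l\},\qquad \underline H^i:=\{f\in H^i~|~\textstyle\int f\,\mm dy=0\},\\
&\ml W_T:=C^0(\IT,H^{1,3}_{\mm s})\cap C^1(\IT,H^3_{\mm s}).
\end{align*}
Since $\partial_1$ is tangential, it maps $H^{1,3}_{\mm s}$ into $H^3_{\mm s}$ and $H^3_{\mm s}$ into $H^2_{\mm s}$. We denote by $H^3_*$ the set of $\xi\in H^3$ for which $y\mapsto y+\xi(y)$ is a $C^1$-diffeomorphism of $\mathbb{R}^2\times[0,1]$ and of each of its two boundary planes.

(3) Functionals:
\begin{align*}
&\ml D^L:=\|(u,\partial_1\eta)\|_3^2+\|(u_t,\nabla q)\|_2^2,&&\ml E^L:=\ml D^L+\|\eta\|_3^2,\\
&\ml D^H:=\|(u,\partial_1u,\partial_1^2\eta)\|_3^2+\|(u_t,\nabla q)\|_2^2,&&\ml E^H:=\ml D^H+\|\partial_1\eta\|_3^2,\\
&I_H^0:=\|(u^0,\partial_1u^0,\partial_1\eta^0,\partial_1^2\eta^0)\|_3^2,&&I_L^0:=\|(u^0,\eta^0,\partial_1\eta^0)\|_3^2 .
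\end{align*}

(4) Solutions: a \emph{solution} of \eqref{mhd} on $\IT$ is a triple
\[
(u,\eta,q)\in C^0(\IT,H^3_{\mm s}\times H^{1,3}_{\mm s}\times\underline H^3)
\]
with $\det(I+\nabla\eta)>0$ on $\overline\Omega$ that takes the initial values and satisfies the equations in the sense of distributions.

\begin{thm}\label{thm}
There are constants $\delta,c_1>0$, depending only on $a$ and $m$, with the following property. Let $(u^0,\eta^0)\in H^3_{\mm s}\times H^{1,3}_{\mm s}$ satisfy \eqref{compat} and $I_L^0\leqslant\delta^2$.
\begin{enumerate}
\item[(1)] Problem \eqref{mhd} has a solution $(u,\eta,q)$ on $\mathbb{R}_0^+$, and it is the only solution on any $\IT$. It satisfies
\[
u_t\in C^0(\mathbb{R}_0^+,H^2_{\mm s}),\qquad\nabla_{\ml A}q\in C^0(\mathbb{R}_0^+,H^3)\cap L^\infty(\mathbb{R}_0^+,H^3),
\]
so it is classical. For all $t\geqslant0$ we have $\det(I+\nabla\eta(t))=1$, $\eta(t)\in H^3_*$ and
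\begin{align}
&\ml E^L(t)+\int_0^t\ml D^L(s)\,\mm ds\lesssim I_L^0,\label{low}\\
&e^{c_1t}\left(\ml D^L(t)+\|\eta(t)-\eta^\infty\|_3^2\right)\lesssim\|(u^0,\partial_1\eta^0)\|_3^2,\label{limit}
\end{align}
where $\eta^\infty\in H^3_{\mm s}$ is a function of $(y_2,y_3)$ alone.
\item[(2)] If also $(u^0,\eta^0)\in H^{1,3}_{\mm s}\times H^{2,3}_{\mm s}$, then $\partial_1u$, $\partial_1^2\eta$ and $u_t$ are bounded and weakly continuous from $\mathbb{R}_0^+$ to $H^3$, and for all $t\geqslant0$
\begin{equation}\label{high}
e^{c_1t}\ml E^H(t)+\int_0^te^{c_1s}\ml D^H(s)\,\mm ds\lesssim I_H^0 .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{thm} contains \cite[Theorem 1.1]{JJZ}. That theorem takes data as in part (2) and requires the stronger condition $e^{c\sqrt{I_H^0}}I_L^0\leqslant\delta^2$. Its estimates are \eqref{high}, \eqref{low} with the larger right-hand side $e^{c\sqrt{I_H^0}}I_L^0$, and the bound for $\eta-\eta^\infty$ in \eqref{limit} with the larger right-hand side $I_H^0$. The properties that define its solution class are all listed in parts (1) and (2), and our uniqueness class is larger. (In the arXiv version of \cite{JJZ}, $I_H^0$ is printed without the square. Estimate \eqref{high} at $t=0$ shows that the square is intended.)
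\end{rem}

\begin{rem}
The proof also shows that $(u,\eta,\partial_1\eta)(t)\in H^3$ is a Lipschitz function of its initial value, uniformly in $t\geqslant0$; see \eqref{lip}.
\end{rem}

Let us outline the proof. The momentum equation reads $\Lw\eta=-\nabla_{\ml A}q$. Applying $\Lw$ to the constraint $\det(I+\nabla\eta)=1$ determines the pressure force and leads to
\[
\Lw\eta+N(\eta,\bp\eta)=0 .
\]
The map $N$ is locally Lipschitz from $H^3$ to $H^3$, and it is quadratic in $\bp\eta$. For the linear equation, $\bp\eta$ decays exponentially and $\eta$ stays bounded. Hence Picard iteration converges on all of $\mathbb{R}_0^+$, and the solution is a Lipschitz function of the data. Estimates \eqref{low}, \eqref{limit} and \eqref{high} follow by comparing it with three other solutions: zero, a steady state, and its own translate in $y_1$.

In \cite{JJZ} the second energy layer serves to control a term $(\|u\|_3+\|\nabla q\|_0)\|\eta\|_3^2$, which arises from testing the nonlinear equations with $\eta$ and its curl. We make no nonlinear energy estimate, and the undifferentiated $\eta$ enters $N$ only as a coefficient, so this term does not occur.

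Section \ref{sec:proof} contains the proof. The appendix collects the elementary tools. Apart from basic facts on Sobolev spaces, the only result quoted without proof is the solvability of the Neumann problem for the flat Laplacian.

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\subsection{Preliminary estimates}

Let $J(\eta):=\det(I+\nabla\eta)$, and let $\ml C$ be the cofactor matrix of $I+\nabla\eta$. Since $H^2$ is an algebra, $J$ is a continuous cubic polynomial map from $H^3$ to $H^2$. We write $J'$ and $J''$ for its derivatives. Thus
\[
J'(\eta)w=\ml C_{ij}\partial_jw_i ,
\]
and we use this formula also for $w\in H^2$. Where $J\neq0$ we have $\ml C=J\ml A$ and $J'(\eta)w=J\dv_{\ml A}w$. For $Z=(w,b)\in H^3\times H^3$ put
\[
Q(\eta,Z):=J''(\eta)[w,w]-mJ''(\eta)[b,b].
\]

\begin{lem}\label{lem:det}
\begin{enumerate}
\item[(1)] If $\eta\in H^3_{\mm s}$, $w\in H^2_{\mm s}$ and $p\in H^2$, then
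\begin{equation}\label{parts}
\int p\,J'(\eta)w\,\mm dy=-\int w\cdot\ml C\nabla p\,\mm dy .
\end{equation}
Moreover, $J'(\eta)$ maps $H^3_{\mm s}$ into $\underline H^2$, and $Q(\eta,\cdot)$ maps $H^3_{\mm s}\times H^3_{\mm s}$ into $\underline H^2$.
\item[(2)] If $\eta\in\ml W_T$ and $\eta_{tt}\in C^0(\IT,H^2)$, then
\begin{equation}\label{chain}
\Lw\big(J(\eta)\big)=J'(\eta)\Lw\eta+Q(\eta,\bp\eta).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) Integrate $\partial_j(p\,\ml C_{ij}w_i)$ over $\Omega$ and use Piola's identity $\partial_j\ml C_{ij}=0$. The third column of $\ml C$ is $\partial_1\zeta\times\partial_2\zeta$, where $\zeta=y+\eta$. On $\partial\Omega$ this vector is vertical and $w$ is horizontal, so there is no boundary term. This proves \eqref{parts}. Taking $p=1$ gives $\int J'(\eta)w\,\mm dy=0$ for all $\eta,w\in H^3_{\mm s}$. Differentiating in $\eta$ in the direction $w$ gives $\int J''(\eta)[w,w]\,\mm dy=0$.

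(2) For $\partial=\partial_t$ or $\partial_1$, Leibniz's rule gives
\[
\partial\big(J(\eta)\big)=J'(\eta)\partial\eta,\qquad \partial^2\big(J(\eta)\big)=J'(\eta)\partial^2\eta+J''(\eta)[\partial\eta,\partial\eta].
\]
The rule applies by \eqref{product}, because $\nabla\eta$ and $\partial\nabla\eta$ are continuous in $H^2$ and $\partial^2\nabla\eta$ is continuous in $H^1$. Now \eqref{chain} follows.
\end{proof}

Let $\PP$ be the Leray projector of the slab; see Lemma \ref{lem:leray}. For $\eta,w\in H^3$ the product $(\nabla\eta)^{\mm T}w$ lies in general only in $H^2$, but its projection has one more derivative (cf.\ \cite{Con,PR}).

\begin{lem}\label{lem:gain}
The bilinear map $(\eta,w)\mapsto\PP\big((\nabla\eta)^{\mm T}w\big)$ is bounded from $H^3\times H^3$ to $H^3_\sigma$.
\end{lem}

\begin{proof}
It is bounded into $H^2_\sigma$ by \eqref{product}. By density it suffices to prove the $H^3$ bound for $\eta,w\in C^\infty(\overline\Omega)$. In that case $z:=\PP(w_j\nabla\eta_j)$ is smooth and differs from $w_j\nabla\eta_j$ by a gradient, so $\curl z=\nabla w_j\times\nabla\eta_j$. By \eqref{hodge} and \eqref{product},
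\[
\|z\|_3\lesssim\|z\|_0+\|\nabla w_j\times\nabla\eta_j\|_2\lesssim\|\eta\|_3\|w\|_3 .\qedhere
\]
\end{proof}

\subsection{Pressure estimates}

We solve for the pressure force rather than for the pressure. A field $G$ has the form $\nabla_{\ml A}q$ exactly when $(I+\nabla\eta)^{\mm T}G$ is a gradient. By Lemma \ref{lem:gain}, this condition is a small perturbation in $H^3$ of the condition $\PP G=0$.

\begin{pro}\label{pro:pressure}
There is $r\in(0,1]$ such that the following holds for all $\eta$ in $B_r:=\{\eta\in H^3_{\mm s}~|~\|\eta\|_3\leqslant r\}$. We have $J(\eta)>0$ and $\eta\in H^3_*$. For each $f\in\underline H^2$ there is exactly one $G\in H^2_{\mm s}$ with
\begin{equation}\label{force}
J'(\eta)G=f,\qquad G=\nabla_{\ml A}q\ \mbox{ for some }q\in\underline H^3 .
\end{equation}
This field, denoted by $R(\eta)f$, belongs to $H^3_{\mm s}$. The map $\eta\mapsto R(\eta)$ is bounded and Lipschitz from $B_r$ to the space of bounded linear operators $\underline H^2\to H^3_{\mm s}$.
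\end{pro}

\begin{proof}
For small $r$ the operator norm of the matrix $\nabla\eta$ is at most $1/2$ everywhere. Then $J(\eta)>0$, and $\eta\in H^3_*$ by Lemma \ref{lem:diffeo}. If $G\in H^2_{\mm s}$ solves \eqref{force} with $f=0$, then \eqref{parts} with $(p,w)=(q,G)$ gives $\int J|G|^2\mm dy=0$. This proves uniqueness.

By Lemmas \ref{lem:det} and \ref{lem:gain},
\[
\ml T(\eta)G:=\Big(\PP G+\PP\big((\nabla\eta)^{\mm T}G\big),\ J'(\eta)G\Big)
\]
defines a bounded operator $\ml T(\eta):H^3_{\mm s}\to H^3_\sigma\times\underline H^2$. It is a continuous polynomial in $\eta\in H^3_{\mm s}$, hence Lipschitz on $B_1$ in the operator norm. By Lemma \ref{lem:leray}, $\ml T(0)=(\PP,\dv)$ is an isomorphism. After decreasing $r$, the Neumann series shows that $\ml T(\eta)^{-1}$ exists and is uniformly bounded on $B_r$. It is Lipschitz there because
\[
\ml T(\eta)^{-1}-\ml T(\tilde\eta)^{-1}=\ml T(\eta)^{-1}\big(\ml T(\tilde\eta)-\ml T(\eta)\big)\ml T(\tilde\eta)^{-1}.
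\]
Set $G=R(\eta)f:=\ml T(\eta)^{-1}(0,f)$. Then $J'(\eta)G=f$. The field $(I+\nabla\eta)^{\mm T}G\in H^2$ is annihilated by $\PP$, so it equals $\nabla q$ for some $q\in\underline H^3$. Thus \eqref{force} holds.
\end{proof}

For $\eta\in B_r$ and $Z\in H^3_{\mm s}\times H^3_{\mm s}$ we define
\[
N(\eta,Z):=R(\eta)Q(\eta,Z)\in H^3_{\mm s}.
\]
This is a quadratic form in $Z$ whose coefficients $R(\eta)J''(\eta)$ are bounded and Lipschitz on $B_r$. Therefore
\begin{align}
&\|N(\eta,Z)\|_3\lesssim\|Z\|_3^2,\label{N1}\\
&\|N(\eta,Z)-N(\tilde\eta,\tilde Z)\|_3\lesssim\|Z\|_3^2\|\eta-\tilde\eta\|_3+\|(Z,\tilde Z)\|_3\|Z-\tilde Z\|_3.\label{N2}
\end{align}
By the uniqueness in Proposition \ref{pro:pressure}, $N$ commutes with horizontal translations.

\subsection{Linear decay estimates}

\begin{lem}\label{lem:linear}
There is $\gamma>0$, depending only on $a$ and $m$, such that for all $0<T\leqslant\infty$, $(u^0,\eta^0)\in H^3_{\mm s}\times H^{1,3}_{\mm s}$ and $f\in C^0(\IT,H^3_{\mm s})$, the problem
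\begin{equation}\label{linear}
\Lw\eta=f,\qquad(\eta_t,\eta)|_{t=0}=(u^0,\eta^0)
\end{equation}
has a solution $\eta\in\ml W_T$ with
\begin{equation}\label{decay}
e^{\gamma t}\|\bp\eta(t)\|_3\lesssim\|(u^0,\partial_1\eta^0)\|_3+\int_0^te^{\gamma s}\|f(s)\|_3\,\mm ds .
\end{equation}
Solutions of \eqref{linear}, scalar or vector valued, are unique in $C^1(\IT,L^2)$.
\end{lem}

\begin{proof}
For $k\geqslant0$ let $\Pi_k$ be the projection onto the Fourier modes $e^{\pm2\pi\mm iky_1}$. These projections preserve $H^3_{\mm s}$ and decompose each $H^i$ orthogonally. The equation for $\phi:=\Pi_k\eta$ is the ordinary differential equation
\[
\phi''+a\phi'+\omega_k^2\phi=\Pi_kf,\qquad\omega_k:=2\pi k\sqrt m .
\]
This gives uniqueness.

Let $f=0$. For $k=0$ we have $\phi'(t)=e^{-at}\phi'(0)$ and $\partial_1\phi=0$. For $k\geqslant1$,
\[
\frac{\mm d}{\mm dt}\left(\frac12\|\phi'\|_3^2+\frac12\|\phi'+a\phi\|_3^2+\omega_k^2\|\phi\|_3^2\right)=-a\left(\|\phi'\|_3^2+\omega_k^2\|\phi\|_3^2\right).
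\]
Since $\omega_k^2\|\phi\|_3^2=m\|\partial_1\phi\|_3^2$ and $\omega_k\geqslant\omega_1$, both brackets are comparable to $\|\bp\phi\|_3^2$, uniformly in $k$. Hence $\|\bp\phi(t)\|_3\lesssim e^{-\gamma t}\|\bp\phi(0)\|_3$ for all $k\geqslant0$, with one $\gamma\in(0,a]$. By orthogonality, the series for $\bp\eta$ converges in $H^3$ uniformly in $t$, and so the series for $\eta$ converges locally uniformly. The sum lies in $\ml W_T$ and satisfies \eqref{linear} and \eqref{decay}. Duhamel's formula gives the case of general $f$.
\end{proof}

\subsection{An equivalent problem}

Consider the semilinear problem
\begin{equation}\label{wave}
\Lw\eta+N(\eta,\bp\eta)=0,\qquad(\eta_t,\eta)|_{t=0}=(u^0,\eta^0).
\end{equation}
It makes sense whether or not the data satisfy \eqref{compat}. When they do, it is equivalent to \eqref{mhd}.

\begin{pro}\label{pro:equiv}
Assume \eqref{compat}, and let $\eta\in\ml W_T$ take values in $B_r$. Put $u:=\eta_t$. Then $\eta$ solves \eqref{wave} if and only if $(u,\eta,q)$ solves \eqref{mhd} for some $q$. In that case
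\[
J(\eta)=1,\qquad\nabla_{\ml A}q=N(\eta,\bp\eta),\qquad u_t\in C^0(\IT,H^2_{\mm s}).
\]
\end{pro}

\begin{proof}
Let $\eta$ solve \eqref{wave}. By \eqref{N2}, $G:=N(\eta,\bp\eta)\in C^0(\IT,H^3_{\mm s})$. By \eqref{force}, $G=\nabla_{\ml A}q$ with $q(t)\in\underline H^3$. Thus the momentum equation holds, and
\begin{equation}\label{recover}
\nabla q=(I+\nabla\eta)^{\mm T}G,\qquad u_t=m\partial_1^2\eta-au-G .
\end{equation}
It follows that $q\in C^0(\IT,\underline H^3)$ and $u_t\in C^0(\IT,H^2_{\mm s})$. By \eqref{chain} and \eqref{force}, the function $\theta:=J(\eta)-1\in C^1(\IT,H^2)$ satisfies
\[
\Lw\theta=-J'(\eta)G+Q(\eta,\bp\eta)=0 .
\]
By \eqref{compat}, $\theta=\theta_t=0$ at $t=0$. So $\theta=0$ by Lemma \ref{lem:linear}, and $\dv_{\ml A}u=\theta_t=0$.

Conversely, let $(u,\eta,q)$ solve \eqref{mhd}. Then $J_t=J\dv_{\ml A}u=0$, so $J=1$ and $\ml A=\ml C$. Hence $G:=\nabla_{\ml A}q$ is continuous in $H^2$, and by the momentum equation so is $u_t$. As $u$ takes values in the closed subspace $H^2_{\mm s}$, the same is true of $u_t$ and of $G=-\Lw\eta$. Now \eqref{chain} gives $J'(\eta)G=Q(\eta,\bp\eta)$. The uniqueness in Proposition \ref{pro:pressure} yields $G=N(\eta,\bp\eta)$.
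\end{proof}

\subsection{Stability estimates}

Let $X$ be the Banach space of all $\eta\in\ml W_\infty$ with
\[
\|\eta\|_X:=\sup_{t\geqslant0}\|\eta(t)\|_3+\sup_{t\geqslant0}e^{\gamma t}\|\bp\eta(t)\|_3<\infty,
\]
and let $X_\varepsilon$ be its closed ball of radius $\varepsilon$ about zero. For data $d=(u^0,\eta^0)\in H^3_{\mm s}\times H^{1,3}_{\mm s}$ we write $|d|:=\|(u^0,\eta^0,\partial_1\eta^0)\|_3$. In the next statement the data need not satisfy \eqref{compat}.

\begin{pro}\label{pro:global}
There are constants $0<\delta\leqslant\varepsilon\leqslant r/2$ such that, for $|d|\leqslant\delta$, problem \eqref{wave} has exactly one solution $\eta\in X_\varepsilon$. The solutions $\eta$, $\tilde\eta$ with two such data $d$, $\tilde d$ satisfy
\begin{equation}\label{lip}
\|\eta-\tilde\eta\|_X\lesssim|d-\tilde d| .
\end{equation}
\end{pro}

\begin{proof}
By \eqref{decay} and $\eta(t)=\eta^0+\int_0^t\eta_t\,\mm ds$, the solution of \eqref{linear} obeys
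\[
\|\eta\|_X\lesssim|d|+\sup_{t\geqslant0}e^{2\gamma t}\|f(t)\|_3 .
\]
If $\varepsilon\leqslant r$ and $\xi,\tilde\xi\in X_\varepsilon$, then \eqref{N2} gives
\[
\sup_{t\geqslant0}e^{2\gamma t}\|N(\xi,\bp\xi)-N(\tilde\xi,\bp\tilde\xi)\|_3\lesssim\varepsilon\|\xi-\tilde\xi\|_X .
\]
Let $\Phi(d,\xi)$ be the solution of \eqref{linear} with data $d$ and $f=-N(\xi,\bp\xi)$. Then $\Phi(0,0)=0$, and there is $c_0\geqslant1$, independent of $\varepsilon$, such that
\begin{equation}\label{contract}
\|\Phi(d,\xi)-\Phi(\tilde d,\tilde\xi)\|_X\leqslant c_0|d-\tilde d|+c_0\varepsilon\|\xi-\tilde\xi\|_X .
\end{equation}
Choose $\varepsilon:=\min\{r/2,1/(2c_0)\}$ and $\delta:=\varepsilon/(2c_0)$. For $|d|\leqslant\delta$, the map $\Phi(d,\cdot)$ sends $X_\varepsilon$ into itself and has Lipschitz constant at most $1/2$. It therefore has a unique fixed point. Applying \eqref{contract} to two fixed points gives \eqref{lip} with constant $2c_0$.
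\end{proof}

\subsection{Proof of Theorem \ref{thm}}

Take $\delta$ from Proposition \ref{pro:global} and put $c_1:=\gamma$. Let $d=(u^0,\eta^0)$ be as in the theorem, so that $|d|^2=I_L^0\leqslant\delta^2$.

\medskip
(1) \emph{Existence.} Let $\eta\in X_\varepsilon$ be the solution of \eqref{wave}. By Propositions \ref{pro:pressure} and \ref{pro:equiv}, it yields a global solution $(u,\eta,q)$ of \eqref{mhd} with $J(\eta)=1$, $\eta(t)\in H^3_*$ and $u_t\in C^0(\mathbb{R}_0^+,H^2_{\mm s})$. The force $\nabla_{\ml A}q=N(\eta,\bp\eta)$ is bounded and continuous in $H^3$. Since $\|\eta\|_X\leqslant1$, \eqref{N1} and \eqref{recover} give $\|(u_t,\nabla q)\|_2\lesssim\|\bp\eta\|_3$. Hence
\begin{equation}\label{reduce}
\ml D^L\lesssim\|\bp\eta\|_3^2,\qquad\ml D^H\leqslant\ml E^H\lesssim\|(\bp\eta,\partial_1\bp\eta)\|_3^2 .
\end{equation}

(2) \emph{Comparison with zero.} Taking $\tilde d=0$ in \eqref{lip} gives $\|\eta\|_X^2\lesssim I_L^0$. Together with \eqref{reduce}, this proves \eqref{low}.

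\medskip
(3) \emph{Comparison with a steady state.} Let $\tilde\eta(t):=\Pi_0\eta^0$ be the mean of $\eta^0$ in $y_1$. Then $\bp\tilde\eta=0$, so $\tilde\eta$ solves \eqref{wave} with data $\tilde d=(0,\Pi_0\eta^0)$, and $\|\tilde\eta\|_X=|\tilde d|\leqslant\delta\leqslant\varepsilon$. By \eqref{lip} and Poincar\'e's inequality in $y_1$,
\begin{equation}\label{firstdecay}
e^{\gamma t}\|\bp\eta(t)\|_3\lesssim\|(u^0,\eta^0-\Pi_0\eta^0,\partial_1\eta^0)\|_3\lesssim\|(u^0,\partial_1\eta^0)\|_3 .
\end{equation}
Thus $\eta^\infty:=\eta^0+\int_0^\infty u\,\mm ds$ exists in $H^3_{\mm s}$, and
\[
\|\eta(t)-\eta^\infty\|_3\leqslant\int_t^\infty\|u\|_3\,\mm ds\lesssim e^{-\gamma t}\|(u^0,\partial_1\eta^0)\|_3 .
\]
Also $\partial_1\eta^\infty=0$, because $\partial_1\eta(t)\to0$. With \eqref{reduce}, this proves \eqref{limit}.

\medskip
(4) \emph{Comparison with a translate.} Suppose now that $d\in H^{1,3}_{\mm s}\times H^{2,3}_{\mm s}$. Let $\tau_hw(y):=w(y_1+h,y_2,y_3)$. This map preserves all our norms and commutes with $\Lw$ and $N$. So $\tau_h\eta\in X_\varepsilon$ is the solution of \eqref{wave} with data $\tau_hd$, and \eqref{lip} gives
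\[
e^{\gamma t}\|\tau_h\bp\eta(t)-\bp\eta(t)\|_3\lesssim|\tau_hd-d|\leqslant|h|\,\|\partial_1(u^0,\eta^0,\partial_1\eta^0)\|_3\leqslant|h|\sqrt{I_H^0}.
\]
Divide by $|h|$ and let $h\to0$. For every $t\geqslant0$ we obtain $\partial_1\bp\eta(t)\in H^3$ and
\[
\|\partial_1\bp\eta(t)\|_3^2\lesssim e^{-2\gamma t}I_H^0 .
\]
By \eqref{reduce} and \eqref{firstdecay} we conclude that $\ml D^H\leqslant\ml E^H\lesssim e^{-2\gamma t}I_H^0$, which implies \eqref{high}. The pair $\partial_1\bp\eta=(\partial_1u,\partial_1^2\eta)$ is bounded in $H^3$ and continuous in $H^2$, hence weakly continuous in $H^3$. By \eqref{recover}, $u_t$ is bounded and weakly continuous in $H^3$ as well.

\medskip
(5) \emph{Uniqueness.} Let $(\tilde u,\tilde\eta,\tilde q)$ be any solution of \eqref{mhd} on $[0,T]$, $T<\infty$, with data $d$. Let $T_1\leqslant T$ be the largest time such that $\|\tilde\eta\|_3\leqslant r$ on $[0,T_1]$. By Proposition \ref{pro:equiv}, $\tilde\eta$ solves \eqref{wave} on $[0,T_1]$. By \eqref{decay} and \eqref{N2}, the continuous function $g:=\|(\eta-\tilde\eta,\bp\eta-\bp\tilde\eta)\|_3$ satisfies $g(t)\leqslant K\int_0^tg\,\mm ds$ there, for some finite $K$. Gronwall's lemma gives $g=0$. In particular $\|\tilde\eta(T_1)\|_3\leqslant\varepsilon<r$, which forces $T_1=T$. Finally, the momentum equation gives $\nabla\tilde q=\nabla q$, and both pressures have mean zero. This finishes the proof of Theorem \ref{thm}.\hfill$\Box$

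\appendix
\section{Analytic tools}
\renewcommand\thesection{A}

We use the Sobolev embedding $H^2\subset C^0(\overline\Omega)$ and the product estimate
\begin{equation}\label{product}
\|fg\|_i\lesssim\|f\|_2\|g\|_i\qquad(0\leqslant i\leqslant2),
\end{equation}
which follows from this embedding and $H^1\subset L^4$.

We also use the classical result on the Neumann problem \cite[Chapter 5, Section 7]{Tay}. Let $n$ be the outer unit normal and $i\geqslant0$ an integer. If $f\in H^i$ and $g\in H^{i+1/2}(\partial\Omega)$ satisfy $\int f\,\mm dy=\int_{\partial\Omega}g\,\mm dS$, then there is a unique $p\in\underline H^{i+2}$ with
\begin{equation}\label{neumann}
\Delta p=f\ \mbox{ in }\Omega,\qquad\partial_np=g\ \mbox{ on }\partial\Omega,
\end{equation}
and the linear map $(f,g)\mapsto p$ is bounded between these spaces. The Leray projector is defined by $\PP w:=w-\nabla p$, where $p$ solves \eqref{neumann} with $(f,g)=(\dv w,w\cdot n)$.

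\begin{lem}\label{lem:leray}
\begin{enumerate}
\item[(1)] For $i\geqslant1$, $\PP:H^i\to H^i_\sigma$ is a bounded projection with kernel $\nabla\underline H^{i+1}$.
\item[(2)] The map $(\PP,\dv):H^3_{\mm s}\to H^3_\sigma\times\underline H^2$ is an isomorphism.
\item[(3)] Every $z\in H^3_\sigma\cap C^\infty(\overline\Omega)$ satisfies
\begin{equation}\label{hodge}
\|z\|_3\lesssim\|z\|_0+\|\curl z\|_2 .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the result just quoted and the trace theorem. In (2), the inverse is $(z,f)\mapsto z+\nabla p$, where $p\in\underline H^4$ solves \eqref{neumann} with $g=0$.

For (3), let $\omega:=\curl z$. We have $|\nabla z|^2-|\omega|^2=\dv(z\cdot\nabla z)$, and $z\cdot\nabla z_3=0$ on $\partial\Omega$. Hence $\|\nabla z\|_0=\|\omega\|_0$. The same identity holds for the horizontal derivatives of $z$, so all purely horizontal derivatives of orders one to three are bounded in $L^2$ by $\|\omega\|_2$. The remaining derivatives are estimated by induction on the number of vertical ones, using
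\[
\partial_3z=(\partial_1z_3+\omega_2,\ \partial_2z_3-\omega_1,\ -\partial_1z_1-\partial_2z_2)^{\mm T}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:diffeo}
If $\eta\in H^3_{\mm s}$ and the operator norm of $\nabla\eta$ is at most $1/2$ everywhere, then $\eta\in H^3_*$.
\end{lem}

\begin{proof}
Regard $\eta$ as a $C^1$ map on $S:=\mathbb{R}^2\times[0,1]$, and let $\pi_S:\mathbb{R}^3\to S$ be the nearest-point projection. Then $\eta\circ\pi_S$ has Lipschitz constant at most $1/2$, so $\psi:=\mm{id}+\eta\circ\pi_S$ is a bi-Lipschitz bijection of $\mathbb{R}^3$. For the same reason $\psi$ is a bijection of each plane $\{y_3=s\}$ with $s\notin(0,1)$, since $\eta_3\circ\pi_S$ vanishes there. Hence $\psi$ maps $S$, and each of its boundary planes, onto itself. On $S$ the derivative $I+\nabla\eta$ of $\psi$ is continuous and invertible, so the inverse map is $C^1$.
\end{proof}

\end{document}
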